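\documentclass[12pt]{article}

\usepackage[a4paper]{geometry}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newtheorem*{remarks*}{Remarks}
\numberwithin{equation}{section}

\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\sE}{\mathsf E}
\newcommand{\cP}{\mathcal P}
\newcommand{\sP}{\mathsf P}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\rem}{rem}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\re}{Re}

\title{Sharp resolvent expansions for the Schr\"odinger operator on a graph with infinite rays}
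\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
We study the resolvent $(H+\kappa^2)^{-1}$ of a discrete Schr\"odinger operator on a finite graph with finitely many half-lines attached. The perturbation may be non-local, and it decays at a rate measured by a real number $\beta\ge1$. For each of the four threshold types we find the exact order in $\kappa$ to which the resolvent can be expanded. These orders are $\beta$, $\beta-2$, $\min\{\beta-2,2\beta-5\}$ and $\min\{\beta-3,2\beta-5\}$, the last two for $\beta\ge3/2$. Finite rank examples show that none of them can be raised, and that for $\beta<3/2$ embedded eigenvalues can accumulate at the threshold. For multiplicative potentials a finite first moment suffices to obtain both singular coefficients.
\end{abstract}

\tableofcontents

\section{Introduction}

In this paper we determine how far the resolvent of the discrete Schr\"odinger operator
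\[
H=-\Delta_G+V
\]
can be expanded at the threshold $0$ when only the decay rate of $V$ is known. The graph $G$ is a finite graph with $N$ discrete half-lines attached, and $-\Delta_G$ is its combinatorial Laplacian. The self-adjoint perturbation $V$ need not be local. We ask only that it map bounded functions to functions with a finite moment of order $\beta\ge1$.

Ito and Jensen \cite{IJ3} obtained on such a graph an expansion
\begin{equation}\label{intro}
(H+\kappa^2)^{-1}=\kappa^{-2}\sP+\kappa^{-1}\cP+G_0+\kappa G_1+\cdots,
\end{equation}
in which $\sP$ and $\cP$ are the projections onto the bound states and the resonance states at zero energy. They assume that $V$ factorizes through a Hilbert space, with factors decaying at rate $\beta$. This implies our hypothesis with the same $\beta$. Their remainders and ours compare as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
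\begin{tabular}{l|ll|ll}
Threshold type&\multicolumn{2}{c|}{\cite[Theorems 3.5--3.8]{IJ3}}&\multicolumn{2}{c}{This paper}\\ \hline
regular&$\beta\ge2$&$O(\kappa^{\beta-1})$&$\beta\ge1$&$o(\kappa^{\beta})$\\
first kind&$\beta\ge3$&$O(\kappa^{\beta-3})$&$\beta\ge1$&$o(\kappa^{\beta-2})$\\
second kind&$\beta\ge4$&$O(\kappa^{\beta-5})$&$\beta\ge3/2$&$o(\kappa^{\min\{\beta-2,\,2\beta-5\}})$\\
third kind&$\beta\ge4$&$O(\kappa^{\beta-5})$&$\beta\ge3/2$&$o(\kappa^{\min\{\beta-3,\,2\beta-5\}})$
\end{tabular}
\end{center}
For integer $\beta$ we gain two, two, four and three coefficients, respectively. We prove that each of the new exponents is optimal for every real $\beta$ in its range, already within the class of \cite{IJ3}. The bound $3/2$ is optimal too: below it there may be no expansion of any order. In that range we still identify the leading singularity for real $\kappa$.

The gain is larger for a multiplicative potential, since the hypothesis of \cite{IJ3} then means a finite moment of order $2\beta$. In the presence of a bound state, \cite{IJ3} reaches the coefficient $\cP$ in \eqref{intro} with ten moments. We need one.

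Threshold expansions of this type go back to Jensen and Kato \cite{JK}. Many later works use the inversion scheme of Jensen and Nenciu \cite{JN1}, see \cite{CHY} for a recent example. It has been applied to non-local perturbations on the half-line \cite{JN2}, on $\mathbb Z$ \cite{IJ1}, on $\mathbb N$ \cite{IJ2}, and on graphs with rays \cite{IJ3}. We know of no improvement on the decay conditions of \cite{IJ1,IJ2,IJ3} for such perturbations.

Much more is known for local potentials on a line or a half-line. There a first moment controls the leading threshold behavior, see \cite{Kl,HKS,Ya} for the scalar case and \cite{AKW1,BFGS,BFNS} for matrix potentials. Further moments give further smoothness of the scattering matrix \cite{AKW2,EHT}. Our result on local potentials, Corollary~\ref{cor-local}, overlaps with these works and extends their moment count to graphs with threshold eigenvalues. Their main tools, Volterra equations and Wronskians, are not available for non-local $V$.

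The free operator and the threshold types below are taken from \cite{IJ3}. We replace the scheme of \cite{JN1} by a Schur complement onto a large finite part of the graph. This is a standard device \cite{SZ}, and for free rays it is familiar from scattering on graphs \cite{CG}. The sharp orders come from two further steps. We sum the Born series on the rays in a space where each power of $\kappa$ costs exactly one power of the weight. We also split off the bound states by an exact formula, so that a double pole is never inverted.

Section~\ref{sec-free} fixes the free operator, and Section~\ref{sec-pert} states the results. In Section~\ref{sec-eig} we reduce the problem to a finite matrix and describe the eigenfunctions. The expansions are proved in Section~\ref{sec-impl}, one threshold type after another. Appendix~\ref{app-ex} contains the examples that prove optimality, and Appendix~\ref{app-real} treats real $\kappa$.

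\section{The free operator}\label{sec-free}

\subsection{Graph with rays and function spaces}

The vertex set is $G=K\cup L$. Here $K$ is finite and non-empty, and $L=L_1\cup\dots\cup L_N$ consists of $N\ge1$ copies of $\{1,2,\dots\}$, each joined to $K$ at its first vertex. Let $h$ be the Dirichlet Laplacian on $L$, which acts on each ray by
\[
(hu)[n]=2u[n]-u[n+1]-u[n-1],\qquad u[0]=0.
\]
We set $H_0=\mathrm{id}_K\oplus h$. It differs from $-\Delta_G$, and from the free operator of \cite{IJ3}, by a finitely supported matrix, which we absorb into $V$. The solutions of $hu=0$ are spanned by the functions $\mathbf n^{(\alpha)}$, equal to $n$ on $L_\alpha$ and to $0$ elsewhere.

Put $\jx=1$ for $x\in K$ and $\jx=n$ for $x=n\in L_\alpha$. The spaces $\cL^s$ and $(\cL^s)^*$, on $G$ or on $L$, are defined by the norms
\[
\|u\|_{1,s}=\sum_x\jx^s|u[x]|,\qquad \|u\|_{\infty,s}=\sup_x\jx^{-s}|u[x]|.
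\]
The pairing $\langle\cdot,\cdot\rangle$ is antilinear in the first argument. We write $\cB^s=\cB(\cL^s,(\cL^s)^*)$. The norm of $A\in\cB^s$ is $\sup_{x,y}\jx^{-s}\langle y\rangle^{-s}|A[x,y]|$.

Let $D=\{\kappa\in\mathbb C;\ \re\kappa>0,\ |\kappa|<1\}$. Unless we write $\kappa\downarrow0$, limits are taken as $\kappa\to0$ in $D$, with no restriction on the direction.

\begin{definition}
A scalar or matrix function $\phi(\kappa)$ has an \emph{expansion of order} $\rho\in\mathbb R$ if
\[
\phi(\kappa)=\sum_{j\le\rho}\kappa^j\phi_j+o(|\kappa|^\rho),
\]
with a finite sum over integers $j$. It is a \emph{Taylor expansion} if no negative power occurs. An operator family $A(\kappa)\in\cB^s$ has an expansion \emph{weakly in} $\cB^s$ if $\langle g,A(\kappa)f\rangle$ has that expansion for all $f,g\in\cL^s$.
\end{definition}

By the uniform boundedness principle the coefficients of a weak expansion belong to $\cB^s$, and the remainder is $O(\kappa^\rho)$ \emph{in the norm} of $\cB^s$. The remainder is then $o(\kappa^\rho)$ in the norm of $\cB^{s'}$ for every $s'>s$. Conversely, a remainder that is $O(\kappa^\rho)$ in $\cB^s$ and $o(\kappa^\rho)$ entrywise is weakly $o(\kappa^\rho)$.

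Taylor expansions of a given order $\rho\ge0$ are preserved by sums and products, and by inversion if the constant term is invertible. For $0\le t\le\rho$ we write
\[
\rem_t\phi=\phi(\kappa)-\sum_{0\le j<t}\kappa^j\phi_j,\qquad\text{so that }\rem_0\phi=\phi.
\]

\subsection{Expansion of the free resolvent}

Let $\kappa=2\sinh(\theta/2)$ and $\zeta=e^{-\theta}$. Then $\zeta$ is analytic in $|\kappa|<2$, and $|\zeta|<1$ on $D$. On each ray $r(\kappa)=(h+\kappa^2)^{-1}$ has the kernel
\begin{equation}\label{kernel}
r(\kappa)[n,m]=\frac{\zeta^{|n-m|}-\zeta^{n+m}}{\zeta^{-1}-\zeta}=\sum_{l=1}^{n\wedge m}\zeta^{|n-m|+2l-1},
\end{equation}
where $n\wedge m=\min\{n,m\}$. Its first Taylor coefficients at $\kappa=0$ are
\begin{equation}\label{r01}
r_0[n,m]=r(0)[n,m]=n\wedge m,\qquad r_1=-\sum_{\alpha=1}^N|\mathbf n^{(\alpha)}\rangle\langle\mathbf n^{(\alpha)}|.
\end{equation}

\begin{lemma}\label{lem-free}
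Let $\kappa\in D$. If $p,q\ge t\ge0$ and $p+q\ge t+1$, then
\[
\|\rem_tr(\kappa)\|_{\cL^p\to(\cL^q)^*}\le C|\kappa|^t .
\]
The constant $C$ is uniform for bounded $t$. For $t=0$ the bound holds with $C=1$, also at $\kappa=0$. If $0\le s\le1/2$, then $\|r(\kappa)\|_{\cB^s}\le2|\kappa|^{2s-1}$.
\end{lemma}

\begin{proof}
Let $M=\max\{n,m\}$. The last expression in \eqref{kernel} gives $|\partial_\kappa^jr[n,m]|\le C_j(n\wedge m)M^j$ on $\overline D$, with $C_0=1$. For $t>0$, Taylor's formula bounds $|\rem_tr[n,m]|$ by $C(n\wedge m)(|\kappa|M)^j$ both for $j=\lceil t\rceil$ and for $j=\lceil t\rceil-1$. Hence
\[
|\rem_tr[n,m]|\le C|\kappa|^t(n\wedge m)M^t.
\]
If $n\ge m$, then $m^{1-p}\le m^{q-t}\le n^{q-t}$, so that $(n\wedge m)M^t\le n^qm^p$. The case $n\le m$ is symmetric. The last assertion follows from $|r[n,m]|\le\min\{n\wedge m,\,2/|\kappa|\}$.
\end{proof}

\section{The perturbed operator}\label{sec-pert}

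\subsection{Perturbations and threshold types}

\begin{assumption}\label{ass}
The perturbation is a Hermitian matrix $V=(V[x,y])_{x,y\in G}$ such that, for some real $\beta\ge1$,
\[
\|V\|_{(\beta)}:=\sup|\langle u,Vw\rangle|<\infty.
\]
The supremum runs over finitely supported $u,w$ with $|u[x]|\le\jx^\beta$ and $|w[x]|\le1$.
\end{assumption}

This holds if $\sum_{x,y}\jx^\beta|V[x,y]|<\infty$. It also holds under \cite[Assumption~3.1]{IJ3}, which requires $V=vUv^*$ with $v$ bounded from a Hilbert space into $\cL^\beta$ and $U$ self-adjoint and unitary. Let $\chi_\ell$ be the indicator function of $\{\jx\le\ell\}$.

\begin{lemma}\label{lem-V}
One has $\|V-\chi_\ell V\chi_\ell\|_{(\beta)}\to0$ as $\ell\to\infty$. For $0\le t\le\beta$ the truncations $\chi_\ell V\chi_\ell$ converge in norm to an operator $V\colon(\cL^t)^*\to\cL^{\beta-t}$ of norm at most $\|V\|_{(\beta)}$. In particular $V$ is compact and self-adjoint on $\ell^2(G)$.
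\end{lemma}

\begin{proof}
The first assertion is a form of Pitt's theorem. Let $V_\ell=(1-\chi_\ell)V(1-\chi_\ell)$, and suppose that $\|V_\ell\|_{(\beta)}>\delta>0$ for all $\ell$. Then there are admissible pairs $(u_k,w_k)$, supported in mutually disjoint sets, with $\langle u_k,Vw_k\rangle>\delta$. Averaging $\langle\sum_{k\le p}\sigma_ku_k,V\sum_{k\le p}\sigma_kw_k\rangle$ over the signs $\sigma_k=\pm1$ gives $p\delta\le\|V\|_{(\beta)}$ for every $p$, which is absurd. Since $\|V_\ell\|_{(\beta)}$ is non-increasing, it tends to $0$. The matrix $V-V_\ell$ consists of finitely many rows and columns, each in $\cL^\beta$, so it is the limit of its truncations. The first assertion follows.

For finitely supported $a,b$ bounded by $1$, consider
\[
z\mapsto\sum_{x,y}\overline{a[x]}\,\jx^{\beta-z}V[x,y]\langle y\rangle^zb[y].
\]
This function is bounded by $\|V\|_{(\beta)}$ on $\re z=0$, and by Hermitian symmetry also on $\re z=\beta$. The three lines theorem gives the same bound at $z=t$. Applying this to the truncations of $V$ and to their differences, we obtain the second assertion.
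\end{proof}

From now on Assumption~\ref{ass} is in force, and
\[
H=H_0+V,\qquad R(\kappa)=(H+\kappa^2)^{-1}.
\]
Let $\cE$ be the space of bounded solutions of $H\Psi=0$. By Proposition~\ref{prop-eig} below, $\cE$ has finite dimension, and each $\Psi\in\cE$ has limits along the rays, which form a vector $c(\Psi)\in\mathbb C^N$. The space of \emph{bound states} is $\sE=\{\Psi\in\cE;\ c(\Psi)=0\}$. The same proposition shows that
\begin{equation}\label{Edecay}
\sE\subset\cL^{\beta-2}\ \text{ if }\beta>1,\qquad \sE\subset\ell^2\ \text{ if }\beta\ge3/2.
\end{equation}
For $\beta>1$ these spaces agree with those of \cite{IJ3}, and we use the terminology of that paper.

\begin{definition}
The threshold is \emph{regular} if $\cE=\{0\}$. It is \emph{exceptional of the first kind} if $\cE\ne\sE=\{0\}$, \emph{of the second kind} if $\cE=\sE\ne\{0\}$, and \emph{of the third kind} if $\cE\ne\sE\ne\{0\}$.
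\end{definition}

If $\sE\subset\ell^2$, the \emph{bound projection} $\sP$ is the orthogonal projection onto $\sE$. If $\sE\subset\ell^1$, the \emph{resonance projection} is
\[
\cP=\sum_\gamma|\Psi_\gamma\rangle\langle\Psi_\gamma|,
\]
where the $\Psi_\gamma\in\cE$ are orthogonal to $\sE$ and the vectors $c(\Psi_\gamma)$ form an orthonormal basis of $c(\cE)$. It does not depend on the choice of this basis.

\subsection{Main results: Optimal expansions}

Each statement about $R(\kappa)$ below includes the assertion that $R(\kappa)$ exists for small $\kappa$.

\begin{theorem}\label{thm-reg}
Let the threshold be regular and $\beta\ge1$. Then
\[
R(\kappa)=\sum_{0\le j\le\beta}\kappa^jG_j+o(\kappa^\beta)\quad\text{weakly in }\cB^\beta.
\]
\end{theorem}

\begin{theorem}\label{thm-1}
Let the threshold be exceptional of the first kind and $\beta\ge1$. Then
\[
R(\kappa)=\kappa^{-1}\cP+\sum_{0\le j\le\beta-2}\kappa^jG_j+o(\kappa^{\beta-2})\quad\text{weakly in }\cB^{\beta-1}.
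\]
\end{theorem}

\begin{theorem}\label{thm-2}
Let the threshold be exceptional of the second kind and $\beta\ge3/2$. Then, with $\rho=\min\{\beta-2,2\beta-5\}$,
\[
R(\kappa)=\kappa^{-2}\sP+\sum_{0\le j\le\rho}\kappa^jG_j+o(\kappa^\rho)\quad\text{weakly in }\cB^{\max\{\beta-2,0\}}.
\]
\end{theorem}

\begin{theorem}\label{thm-3}
Let the threshold be exceptional of the third kind. If $\beta\ge2$, then
\[
R(\kappa)=\kappa^{-2}\sP+\kappa^{-1}\cP+\sum_{0\le j\le\beta-3}\kappa^jG_j+o(\kappa^{\beta-3})\quad\text{weakly in }\cB^{\beta-2}.
\]
If $3/2\le\beta<2$, then $R(\kappa)=\kappa^{-2}\sP+o(\kappa^{2\beta-5})$ weakly in $\cB^0$.
\end{theorem}

The extra loss in the last two theorems is caused only by the slow decay of the bound states. The next theorem makes this precise and allows every weight.

\begin{theorem}\label{thm-gen}
Let $\beta\ge1$ and $s\ge0$, and suppose that $\sE\subset\cL^s$. Set
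\[
\rho=\begin{cases}\min\{\beta,\,s,\,2s-1\}&\text{if }\cE=\sE,\\ \min\{\beta-2,\,s-1\}&\text{if }\cE\ne\sE.\end{cases}
\]
Then
\[
R(\kappa)=\kappa^{-2}\sP+\kappa^{-1}\cP+\sum_{0\le j\le\rho}\kappa^jG_j+o(\kappa^\rho)\quad\text{weakly in }\cB^s.
\]
\end{theorem}

The choices $s=\beta$ and $s=\beta-1$ give Theorems~\ref{thm-reg} and~\ref{thm-1}. By \eqref{Edecay}, the choice $s=\beta-2$ gives Theorems~\ref{thm-2} and~\ref{thm-3} for $\beta\ge2$.

\begin{corollary}\label{cor-local}
Suppose that $\sum_{x,y}\jx^\beta|V[x,y]|<\infty$ with $\beta\ge1$, and that $V[x,y]=0$ for all but finitely many pairs with $\jx\ne\langle y\rangle$. Then $R(\kappa)$ has an expansion of order $\beta$ weakly in $\cB^\beta$ if $\cE=\sE$, and of order $\beta-2$ weakly in $\cB^{\beta-1}$ otherwise. In particular, for all four threshold types,
\begin{equation}\label{sing}
R(\kappa)=\kappa^{-2}\sP+\kappa^{-1}\cP+o(\kappa^{-1})\quad\text{weakly in }\cB^0.
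\end{equation}
\end{corollary}

The orders, the weights and the bound $3/2$ are all optimal.

\begin{theorem}\label{thm-sharp}
Fix the graph $G$, a vertex $e\in K$, and one of the four threshold types. In each of the following situations there is a finite rank $V$ with range in $\cL^\beta$ for which the threshold has that type and the stated property holds.
\begin{enumerate}
\item Let $\beta$ be in the range of the corresponding one of Theorems~\ref{thm-reg}--\ref{thm-3}. Then $R(\kappa)[e,e]$ has no expansion of higher order than in that theorem, even as $\kappa\downarrow0$.
\item Let $\beta\ge1$ be arbitrary. Then for no $s\ge0$ does $R(\kappa)$ have a weak expansion in $\cB^s$ of order higher than $\min\{s,2s-1\}$ if $\cE=\sE$, or higher than $s-1$ if $\cE\ne\sE$.
\item Let the type be the second or third kind, and $1\le\beta<3/2$. Then $\sE\subset\ell^2$, positive eigenvalues of $H$ accumulate at $0$, and $R(\kappa)[e,e]$ is not $O(\kappa^t)$ for any $t\in\mathbb R$.
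\end{enumerate}
\end{theorem}

By the spectral theorem, these finite rank perturbations satisfy \cite[Assumption~3.1]{IJ3} with the same $\beta$. In either class, therefore, \eqref{sing} holds for all $V$ exactly when $\beta\ge2$.

Part 3 rules out a general expansion below $\beta=3/2$. For real $\kappa$, however, the bounded solutions always determine the leading singularity. For $\kappa>0$ and $\Psi\in\cE$ set
\[
\Gamma_\kappa(\Psi)=\kappa^2\bigl\langle H_0\Psi,(H_0+\kappa^2)^{-1}\Psi\bigr\rangle .
\]

\begin{theorem}\label{thm-real}
Let $\beta\ge1$ and $f\in\cL^{1/2}$. The form $\Gamma_\kappa$ is positive definite on $\cE$. If $f$ is orthogonal to $\cE$, then $\langle f,R(\kappa)f\rangle$ stays bounded as $\kappa\downarrow0$. Otherwise
\[
\langle f,R(\kappa)f\rangle=(1+o(1))\max_{0\ne\Psi\in\cE}\frac{|\langle f,\Psi\rangle|^2}{\Gamma_\kappa(\Psi)}\quad\text{as }\kappa\downarrow0.
\]
\end{theorem}

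\begin{remarks*}
\

1. The condition $\beta\ge1$ cannot be dropped. The potential $-C\jx^{-2}$ has finite norm $\|\cdot\|_{(\beta)}$ for all $\beta<1$. For large $C$, tent functions with disjoint supports show that it produces infinitely many negative eigenvalues.

2. Conjugation by $(-1)^{\jx}$ turns $4-H$ into an operator of the same class. Hence all results carry over to the threshold $4$.

3. The space in \cite[Theorem~3.5]{IJ3} is printed as $\cB^{\beta-2}$. By part 2 of Theorem~\ref{thm-sharp} this must be a misprint; the proof given there yields $\cB^\beta$.
\end{remarks*}

\section{Analysis of the rays and of eigenfunctions}\label{sec-eig}

\subsection{Matrix characterization and asymptotics}

We move the first $\ell$ vertices of each ray into $K$ and renumber the others. This does not change $H$. The new weight is equivalent to the old one and not larger, and $H_0$ changes by a finitely supported matrix. By Lemma~\ref{lem-V} we may therefore assume, in this section and the next, that
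\[
H=\begin{pmatrix}A&B^*\\ B&h+W\end{pmatrix}\ \text{ on }\mathbb C^K\oplus\ell^2(L),\qquad\|W\|_{(\beta)}\le\varepsilon,
\]
with $\varepsilon>0$ as small as we like. Here $A$ is a Hermitian matrix, and $B$ maps $\mathbb C^K$ into $\cL^\beta$. For $\kappa\in D\cup\{0\}$ we set
\[
r_W(\kappa)=(1+r(\kappa)W)^{-1}r(\kappa).
\]

\begin{proposition}\label{prop-ray}
Let $\varepsilon$ be small enough, depending only on $\beta$. Then $r_W(\kappa)$ is well defined, and for $\kappa\in D$ it is the inverse of $h+W+\kappa^2$ on $\ell^2(L)$. Moreover, the following holds for $s\ge0$ and $g\in\cL^s$.
\begin{enumerate}
\item If $f\in\cL^s$, then $\langle g,r_W(\kappa)f\rangle$ has a Taylor expansion of order $\min\{\beta,s,2s-1\}$.
\item If $f\in\cL^\beta$, then $\langle g,r_W(\kappa)f\rangle$ has a Taylor expansion of order $\min\{\beta,s\}$, with coefficients $\langle g,u_j\rangle$ for some $u_j\in(\cL^j)^*$. The first two satisfy
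\begin{equation}\label{u01}
u_0=r_W(0)f,\qquad(1+r_0W)u_1=r_1(f-Wu_0).
\end{equation}
\end{enumerate}
\end{proposition}

We can now define the Schur complement and the associated extension operator:
\[
S(\kappa)=A+\kappa^2-B^*r_W(\kappa)B,\qquad J(\kappa)\xi=\xi\oplus\bigl(-r_W(\kappa)B\xi\bigr),\quad\xi\in\mathbb C^K.
\]
By Proposition~\ref{prop-ray} the matrix $S(\kappa)$ has a Taylor expansion of order $\beta$. Its coefficients $S_j$ are Hermitian, and $S_0=S(0)$.

\begin{proposition}\label{prop-eig}
\
\begin{enumerate}
\item For each $\xi\in\mathbb C^K$ the function $J(0)\xi$ has limits $c(J(0)\xi)\in\mathbb C^N$ along the rays, and
\begin{equation}\label{S1}
\langle\xi',S_1\xi\rangle=\bigl\langle c(J(0)\xi'),c(J(0)\xi)\bigr\rangle_{\mathbb C^N}.
\end{equation}
\item The map $J(0)$ is a bijection of $\Ker S_0$ onto $\cE$. Every solution of $H\Psi=0$ in $(\cL^{1/2})^*$ belongs to $\cE$.
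\item If $\Psi\in\sE$, then $w=V\Psi$ belongs to $\cL^\beta$, and on each ray
\begin{equation}\label{tail}
\Psi[n]=\sum_{m>n}(m-n)w[m].
\end{equation}
Moreover, \eqref{Edecay} holds.
\end{enumerate}
\end{proposition}

\subsection{Proofs}

\begin{proof}[Proof of Proposition~\ref{prop-ray}]
\textit{Step 1.}\quad
Let $\varepsilon\le1/2$ and $0\le t\le\beta$. By Lemmas~\ref{lem-V} and~\ref{lem-free}, the maps $W\colon(\cL^t)^*\to\cL^{\beta-t}$ and $r(\kappa)\colon\cL^{\beta-t}\to(\cL^t)^*$ have norms at most $\varepsilon$ and $1$. The Neumann series thus gives
\begin{equation}\label{neumann}
\|(1+r(\kappa)W)^{-1}\|_{(\cL^t)^*\to(\cL^t)^*}\le2,\qquad\kappa\in D\cup\{0\}.
\end{equation}
For $\kappa\in D$ the operator $r(\kappa)W$ is compact on $\ell^2\subset(\cL^0)^*$, and $1+r(\kappa)W$ is injective there. Hence it is invertible on $\ell^2$, and $r_W(\kappa)=(h+W+\kappa^2)^{-1}$.

\smallskip\noindent\textit{Step 2.}\quad
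Let $1\le s\le\beta$. Denote by $\mathcal X^s$ the space of families $u=(u(\kappa))_{\kappa\in D}$ of functions on $L$ such that each $u(\kappa)[x]$ has a Taylor expansion of order $s$, and
\[
\|u\|_{\mathcal X^s}=\sup_{0\le t\le s}\ \sup_{\kappa\in D}|\kappa|^{-t}\|\rem_tu(\kappa)\|_{\infty,t}<\infty.
\]
Letting $\kappa\to0$ with $t=j$, we see that the coefficients satisfy $\|u_j\|_{\infty,j}\le\|u\|_{\mathcal X^s}$. The existence of $\lim_{\kappa\to0}|\kappa|^{-s}|\rem_su[x]-\kappa^su_s[x]|=0$, where $u_s=0$ for non-integer $s$, survives uniform limits. Hence $\mathcal X^s$ is a Banach space. By dominated convergence,
\begin{equation}\label{pair}
\langle g,u(\kappa)\rangle=\sum_{0\le j\le t}\kappa^j\langle g,u_j\rangle+o(\kappa^t)\quad\text{for }u\in\mathcal X^s,\ g\in\cL^t,\ 0\le t\le s.
\end{equation}

Lemma~\ref{lem-free} with $(p,q)=(s,t)$ gives $\|rf\|_{\mathcal X^s}\le C\|f\|_{1,s}$ for finitely supported $f$. By density, $rf\in\mathcal X^s$ for all $f\in\cL^s$.

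We claim that $u\mapsto rWu$ maps $\mathcal X^s$ to itself, with norm at most $C_\beta\|W\|_{(\beta)}$. By Lemma~\ref{lem-V} it suffices to treat finitely supported $W$. Then the entries of $rWu$ have Taylor expansions of order $s$, and
\[
\rem_t(rWu)=rW\rem_tu+\sum_{0\le j<t}\kappa^j(\rem_{t-j}r)Wu_j .
\]
The first term is estimated in $(\cL^t)^*$ as in Step 1. For the others we have $\|Wu_j\|_{1,\beta-j}\le\|W\|_{(\beta)}\|u\|_{\mathcal X^s}$. We apply Lemma~\ref{lem-free} with $t-j$ in place of $t$ and $(p,q)=(\beta-j,t)$. This is allowed, since $p,q\ge t-j$ and $p+q=\beta+t-j\ge t-j+1$. The claim follows.

Choose $\varepsilon$ so that $C_\beta\varepsilon\le1/2$. Then the series $r_Wf=\sum_{k\ge0}(-rW)^krf$ converges in $\mathcal X^s$ for $f\in\cL^s$. By \eqref{pair} this proves the first assertion for $s\ge1$. Using $\mathcal X^\beta$ we also obtain the expansion in the second assertion. The first two coefficients of $rWu$ are $r_0Wu_0$ and $r_0Wu_1+r_1Wu_0$. This is clear for finitely supported $W$, and it persists in the limit. Comparing coefficients in $u+rWu=rf$ gives \eqref{u01}.

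\smallskip\noindent\textit{Step 3.}\quad
It remains to prove the first assertion for $0\le s<1$, where the order is $2s-1$. If $s\le1/2$, then $\|r_W(\kappa)\|_{\cB^s}\le4|\kappa|^{2s-1}$ by \eqref{neumann} and Lemma~\ref{lem-free}. If $1/2<s<1$, we use the identity
\[
r_W(\kappa)-r_W(0)=(1+r(\kappa)W)^{-1}\bigl(r(\kappa)-r_0\bigr)\bigl(1-Wr_W(0)\bigr).
\]
The last factor is bounded on $\cL^s$, because $r_W(0)$ maps $\cL^s$ to $(\cL^{1-s})^*$ and $W$ maps that space to $\cL^{\beta-1+s}\subset\cL^s$. Lemma~\ref{lem-free} with $t=2s-1$ and $p=q=s$ now gives $\|r_W(\kappa)-r_W(0)\|_{\cB^s}\le C|\kappa|^{2s-1}$.

By Step 2 each entry of $r_W(\kappa)$ equals that of $r_W(0)$ up to $O(\kappa)$. Together with the norm bounds this gives the weak expansion of order $2s-1<1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-eig}]
\textit{1.}\quad
Let $u_0,u_1$ be as in \eqref{u01} with $f=B\xi$, and put $w=B\xi-Wu_0\in\cL^\beta$. Then $u_0=r_0w$, so that on $L_\alpha$
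\begin{equation}\label{r0w}
u_0[n]=\langle\mathbf n^{(\alpha)},w\rangle-\sum_{m>n}(m-n)w[m].
\end{equation}
The last sum tends to $0$, and hence $c(J(0)\xi)_\alpha=-\langle\mathbf n^{(\alpha)},w\rangle$. Define $w'$ from $\xi'$ in the same way. Then $B\xi'=w'+Wr_0w'$, and \eqref{u01} gives
\[
\langle\xi',S_1\xi\rangle=-\langle B\xi',u_1\rangle=-\langle w',(1+r_0W)u_1\rangle=-\langle w',r_1w\rangle .
\]
All pairings converge, since $w'\in\cL^1$, $u_1\in(\cL^1)^*$ and $Wu_1\in\ell^1$. By \eqref{r01} this is \eqref{S1}.

\smallskip\noindent\textit{2.}\quad
Let $\Psi=\xi\oplus u\in(\cL^{1/2})^*$. On $L$ the equation $H\Psi=0$ reads $hu=f$, with $f=-B\xi-Wu\in\cL^{1/2}$. The function $r_0f$ lies in $(\cL^{1/2})^*$ and solves the same equation, while $h$ has no kernel in that space. So the equation on $L$ is equivalent to $(1+r_0W)u=-r_0B\xi$. By \eqref{neumann} this means $\Psi=J(0)\xi$, which is bounded. The equation on $K$ then reads $S_0\xi=0$.

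\smallskip\noindent\textit{3.}\quad
For $\Psi=J(0)\xi\in\sE$, the function $w$ in \eqref{r0w} equals $-H_0\Psi=V\Psi$ on $L$, and all $\langle\mathbf n^{(\alpha)},w\rangle$ vanish. This gives \eqref{tail}. The inclusions \eqref{Edecay} follow from the triangle inequality and the bounds
\[
\sum_{n<m}n^{\beta-2}(m-n)\le Cm^\beta\ \ (\beta>1),\qquad\Bigl(\sum_{n<m}(m-n)^2\Bigr)^{1/2}\le m^{3/2}.\qedhere
\]
\end{proof}

\section{Derivation of the resolvent expansions}\label{sec-impl}

In this section we prove Theorem~\ref{thm-gen} and Corollary~\ref{cor-local}, and then the range $3/2\le\beta<2$ of Theorems~\ref{thm-2} and~\ref{thm-3}.

\subsection{The common first step}

If $\kappa\in D$ and $S(\kappa)$ is invertible, then block elimination shows that $R(\kappa)$ exists and that
\begin{equation}\label{schur}
\langle g,R(\kappa)f\rangle=\langle g|_L,r_W(\kappa)f|_L\rangle+\bigl\langle J(\kappa)^*g,\,S(\kappa)^{-1}J(\bar\kappa)^*f\bigr\rangle .
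\end{equation}
Let $f,g\in\cL^s$. By Proposition~\ref{prop-ray}, the first term has a Taylor expansion of order $\min\{\beta,s,2s-1\}$. The row vector $\xi\mapsto\langle g,J(\kappa)\xi\rangle$ and the column vector $J(\bar\kappa)^*f$ have Taylor expansions in $\kappa$ of order $\min\{\beta,s\}$. It remains to invert $S(\kappa)$.

\subsection{Regular threshold}

\begin{proof}[Proof of Theorem~\ref{thm-gen} for a regular threshold]
By Proposition~\ref{prop-eig} the matrix $S_0$ is invertible. Hence $S(\kappa)^{-1}$ has a Taylor expansion of order $\beta$, and the assertion follows from \eqref{schur}.
\end{proof}

\subsection{Exceptional threshold of the first kind}

\begin{proof}[Proof of Theorem~\ref{thm-gen} for the first kind]
Let $Q$ be the orthogonal projection onto $\Ker S_0$. Since $\sE=\{0\}$, Proposition~\ref{prop-eig} shows that $S_1$ is positive definite on $\Ker S_0$. Choose a basis $\{\xi_\gamma\}$ of $\Ker S_0$ with $\langle\xi_\gamma,S_1\xi_{\gamma'}\rangle=\delta_{\gamma\gamma'}$. The matrix
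\[
T(\kappa)=S(\kappa)(1-Q+\kappa^{-1}Q)=S(\kappa)(1-Q)+\kappa^{-1}\bigl(S(\kappa)-S_0\bigr)Q
\]
has a Taylor expansion of order $\beta-1$, with constant term $T_0=S_0+S_1Q$. We have $\sum_\gamma|\xi_\gamma\rangle\langle\xi_\gamma|\,T_0=Q$. Thus $T_0\xi=0$ implies first $Q\xi=0$, then $S_0\xi=0$, and so $\xi=0$. Therefore
\[
\kappa S(\kappa)^{-1}=\bigl(Q+\kappa(1-Q)\bigr)T(\kappa)^{-1}
\]
has a Taylor expansion of order $\beta-1$, with constant term $QT_0^{-1}=\sum_\gamma|\xi_\gamma\rangle\langle\xi_\gamma|$.

Now multiply \eqref{schur} by $\kappa$. The first term then has a Taylor expansion of order $\min\{\beta+1,s+1,2s\}$, with no constant term. The second has one of order $\min\{\beta-1,s\}$, which is not larger. Its constant term is $\sum_\gamma\langle g,\Psi_\gamma\rangle\langle\Psi_\gamma,f\rangle$ with $\Psi_\gamma=J(0)\xi_\gamma$. By \eqref{S1} this equals $\langle g,\cP f\rangle$.
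\end{proof}

\subsection{Exceptional thresholds of the second and third kinds}

Let $\Pi$ be the orthogonal projection of $\mathbb C^K$ onto $\{\Psi|_K;\ \Psi\in\sE\}$, extended by zero to $G$. We set
\[
H'=H+\Pi,
\]
and mark the objects belonging to $H'$ with a prime. We have $J'=J$ and $S'=S+\Pi$. Since $S_0\Pi=\Pi S_0=0$, the kernel of $S_0'$ is $\Ker S_0\cap\Ker\Pi$. Hence Proposition~\ref{prop-eig} gives
\begin{equation}\label{Eprime}
\cE=\cE'\oplus\sE,\qquad\sE'=\{0\}.
\end{equation}
The cases already proved thus apply to $R'=R'(\kappa)$.

\begin{lemma}\label{lem-bound}
Suppose that $\sE\subset\ell^2$, and put $\overline\sP=1-\sP$. Let $\kappa\in D$ be such that $R'$ exists and $1-\kappa^2\sP R'\sP$ is invertible. Then $R(\kappa)$ exists, and
\begin{equation}\label{bound}
R(\kappa)=\kappa^{-2}\sP+\overline\sP\Bigl[R'+\kappa^2R'\sP\bigl(1-\kappa^2\sP R'\sP\bigr)^{-1}\sP R'\Bigr]\overline\sP .
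\end{equation}
\end{lemma}

\begin{proof}
Let $f\in\ell^2$ be orthogonal to $\sE$, and set
\[
\Phi=(1-\kappa^2\sP R'\sP)^{-1}\sP R'f\in\sE,\qquad u=R'(f+\kappa^2\Phi).
\]
Then $\sP u=\Phi$, and so
\[
(H+\kappa^2)\overline\sP u=(H'+\kappa^2)u-\Pi u-\kappa^2\Phi=f-\Pi u .
\]
The left-hand side and $f$ are orthogonal to $\sE$, and hence so is $\Pi u$. But $\Pi u$ is the restriction to $K$ of some $\Psi\in\sE$, so that $\|\Pi u\|^2=\langle\Psi,\Pi u\rangle=0$. Thus $(H+\kappa^2)\overline\sP u=f$.

On $\sE$ the operator $H+\kappa^2$ equals $\kappa^2$. It is therefore surjective, and being normal it is invertible. The formula for $u$ gives \eqref{bound}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-gen} for the second and third kinds]
By \eqref{Eprime}, the threshold of $H'$ is regular if $\cE=\sE$ and of the first kind otherwise. In both cases $X=\kappa R'(\kappa)$ has a Taylor expansion of order $\rho+1\ge0$ weakly in $\cB^s$, with constant term $\cP'$. Since $\sE\subset\cL^s$, we have $\kappa\sP X\sP\to0$, and Lemma~\ref{lem-bound} applies for small $\kappa$. It gives
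\[
\kappa\bigl(R(\kappa)-\kappa^{-2}\sP\bigr)=\overline\sP\Bigl[X+\kappa X\sP(1-\kappa\sP X\sP)^{-1}\sP X\Bigr]\overline\sP .
\]
The projection $\overline\sP$ preserves $\cL^s$. So each matrix element of the right-hand side between vectors of $\cL^s$ is built from finitely many such matrix elements of $X$. It therefore has a Taylor expansion of order $\rho+1$.

The constant term is $\overline\sP\cP'\overline\sP=\sum_\gamma|\overline\sP\Psi'_\gamma\rangle\langle\overline\sP\Psi'_\gamma|$. The functions $\overline\sP\Psi_\gamma'\in\cE$ are orthogonal to $\sE$. Their limits $c(\Psi'_\gamma)$ form an orthonormal basis of $c(\cE')=c(\cE)$. Hence the constant term is $\cP$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-local}]
Let $\Psi\in\sE$ and $\omega_n=\sup_{\jx\ge n}|\Psi[x]|$. For large $n$, \eqref{tail} gives
\[
\omega_n\le\omega_n\sum_{\jx>n}\sum_y\jx|V[x,y]|\le\tfrac12\omega_n .
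\]
So $\Psi$ is finitely supported, and Theorem~\ref{thm-gen} applies with every $s\ge0$.
\end{proof}

\subsection{Slowly decaying bound states}

\begin{proof}[Proof of Theorems~\ref{thm-2} and~\ref{thm-3} for $3/2\le\beta<2$]
Now $\sE\subset\ell^2$, but bound states need not be summable. Theorem~\ref{thm-gen}, applied to $H'$ with $s=0$, gives
\begin{equation}\label{R0bound}
\|R'\|_{\ell^1\to\ell^\infty}=O(\kappa^{-1}).
\end{equation}

\smallskip\noindent\textit{Step 1.}\quad
We split $\Psi\in\sE$ at the scale $M=\lceil1/|\kappa|\rceil$. By \eqref{tail}, on each ray
\[
\Psi[n]=o(n^{1-\beta}),\qquad\Psi[n+1]-\Psi[n]=o(n^{-\beta}),
\]
and
\[
\Bigl(\sum_{n\ge M}|\Psi[n]|^2\Bigr)^{1/2}\le\sum_{m>M}m^{3/2}|w[m]|=o(M^{3/2-\beta}).
\]
Define $\Psi^+=0$ on $K$. On each ray let $\Psi^+[n]=n\Psi[M]/M$ for $n\le M$, and $\Psi^+[n]=\Psi[n]$ for $n\ge M$. Put $\Psi^-=\Psi-\Psi^+$. Since $\beta<2$,
\begin{equation}\label{split}
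\|\Psi^-\|_{\ell^1}=o(\kappa^{\beta-2}),\quad\|\Psi^+\|_{\ell^\infty}=o(\kappa^{\beta-1}),\quad\|\Psi^+\|_{\ell^2}=o(\kappa^{\beta-3/2}).
\end{equation}

The function $H_0\Psi^+$ vanishes on $K$ and for $n<M$, and it equals $-w[n]$ for $n>M$. At $n=M$ it equals $\Psi[M]/M+\Psi[M]-\Psi[M+1]$. Hence $\|H_0\Psi^+\|_{\ell^1}=o(M^{-\beta})$. Also $\|\Psi^+\|_{\infty,1}=o(M^{-\beta})$, and $H'-H_0$ maps $(\cL^1)^*$ boundedly into $\ell^1$ by Lemma~\ref{lem-V}. We conclude that
\begin{equation}\label{Hplus}
\|H'\Psi^+\|_{\ell^1}=o(\kappa^\beta).
\end{equation}

\smallskip\noindent\textit{Step 2.}\quad
We write $\kappa^2R'\Psi=\kappa^2R'\Psi^-+\Psi^+-R'H'\Psi^+$. By \eqref{R0bound}--\eqref{Hplus} each term is $o(\kappa^{\beta-1})$ in $\ell^\infty$, so that
\[
\|R'\Psi\|_{\ell^\infty}=o(\kappa^{\beta-3}).
\]
For a second bound state $\Phi$, split in the same way, we have
\[
\kappa^2\langle\Phi,R'\Psi\rangle=\kappa^2\langle\Phi^-,R'\Psi\rangle+\langle\Phi^+,\Psi^+\rangle+\langle\Phi^+,\Psi^-\rangle-\langle H'\Phi^+,R'\Psi\rangle .
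\]
Each of the four terms is $o(\kappa^{2\beta-3})$.

Since $2\beta-5<\beta-3<-1$ and $R'(\kappa)^*=R'(\bar\kappa)$, all matrix elements of $R'$ between vectors of $\ell^1+\sE$ are $o(\kappa^{2\beta-5})$. As $2\beta-3\ge0$, it follows that $\kappa^2\sP R'\sP\to0$, and \eqref{bound} holds for small $\kappa$. Finally, $\overline\sP$ maps $\ell^1$ into $\ell^1+\sE$. For $f,g\in\ell^1$ we therefore obtain
\[
\bigl\langle g,(R(\kappa)-\kappa^{-2}\sP)f\bigr\rangle=o(\kappa^{2\beta-5})+o(\kappa^{2+2(2\beta-5)})=o(\kappa^{2\beta-5}).\qedhere
\]
\end{proof}

\appendix

\section{Examples and optimality}\label{app-ex}

Here we prove Theorem~\ref{thm-sharp}. Let $b$ be either the Dirichlet Laplacian $h^{\mathrm D}=h|_{L_1}$ or the Neumann Laplacian $h^{\mathrm N}=h^{\mathrm D}-|\delta_1\rangle\langle\delta_1|$ on $L_1$. For $a\in\mathbb R$ and a real $\phi\in\cL^\beta$ on $L_1$ we consider the Friedrichs model
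\begin{equation}\label{model}
H=\begin{pmatrix}a&-\langle\phi|\\-|\phi\rangle&b\end{pmatrix}\quad\text{on }\mathbb C\delta_e\oplus\ell^2(L_1),
\end{equation}
with $H=H_0$ on the rest of $G$. Then $V=H-H_0$ has rank at most $3$ and range in $\cL^\beta$, and
\begin{equation}\label{Ree}
R(\kappa)[e,e]^{-1}=a+\kappa^2-\langle\phi,(b+\kappa^2)^{-1}\phi\rangle .
\end{equation}

To produce a bound state we take a real $\psi\in\ell^2(L_1)$ with $b\psi\in\cL^\beta$, and set
\begin{equation}\label{choice}
\phi=b\psi,\qquad a=\langle\psi,b\psi\rangle .
\end{equation}
Then $\Psi=\delta_e+\psi$ is a bound state. Modulo $\Psi$, a bounded solution vanishes at $e$ and solves $bu=0$ on $L_1$. For $b=h^{\mathrm D}$ it is zero. For $b=h^{\mathrm N}$ it is constant on $L_1$, and constants do occur because the sum $\sum_n\phi[n]$ telescopes to $0$. Hence $\sE=\mathbb C\Psi$, and the threshold is of the second kind for $h^{\mathrm D}$ and of the third kind for $h^{\mathrm N}$. Formula \eqref{Ree} becomes
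\begin{equation}\label{Ree2}
\bigl(\kappa^2R(\kappa)[e,e]\bigr)^{-1}=\|\Psi\|_{\ell^2}^2-\kappa^2\langle\psi,(b+\kappa^2)^{-1}\psi\rangle .
\end{equation}

\subsection{The orders and the weights}

In this subsection all expansions are taken as $\kappa\downarrow0$. The first lemma is a classical finite difference argument.

\begin{lemma}\label{lem-taub}
Let $d_k\ge0$, and suppose that $\sum_kd_k\zeta^k$ has a Taylor expansion of order $t\in\mathbb R$. Then $\sum_{M\le k\le2M}d_k=o(M^{-t})$ as $M\to\infty$.
\end{lemma}

\begin{proof}
The function $F(\theta)=\sum_kd_ke^{-k\theta}$ is a polynomial in $\theta$ plus $o(\theta^t)$. For an integer $q$ larger than the degree of this polynomial,
\[
\sum_kd_ke^{-k\theta}(1-e^{-k\theta})^q=\sum_{i=0}^q(-1)^i\binom qiF((i+1)\theta)=o(\theta^t).
\]
Now take $\theta=1/M$.
\end{proof}

For $p\ge-1/2$ let $\psi_p[n]=n^{-1-p}\log^{-2}(n+1)$. This function is positive and decreasing, and it belongs to $\cL^p\cap\ell^2$.

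\begin{lemma}\label{lem-noexp}
The function $\mu(\kappa)=\langle\psi_p,(b+\kappa^2)^{-1}\psi_p\rangle$ has no expansion of order greater than
\[
\sigma=\begin{cases}\min\{p,\,2p-1\}&\text{if }b=h^{\mathrm D},\\ \min\{p-1,\,2p-1\}&\text{if }b=h^{\mathrm N}.\end{cases}
\]
\end{lemma}

\begin{proof}
Suppose that $\mu$ has an expansion of order $t>\sigma$. The spectral theorem gives $\kappa^2\mu\to0$, so the expansion contains no power below $\kappa^{-1}$.

Let $b=h^{\mathrm D}$. If $p\ge0$, then $\kappa\mu\to0$ by \eqref{kernel} and dominated convergence. If $p<0$, then $\sigma<-1$, and we may assume $t<-1$. In both cases we have a Taylor expansion. By \eqref{kernel}, $\mu=\sum_kd_k\zeta^k$, where $d_k$ is the sum of $\psi_p[n]\psi_p[m]$ over the pairs with $|n-m|<k<n+m$ and $n+m-k$ odd. These include $(1,k)$ and, for large $k$, at least $k^2/10$ pairs in $(k/2,k]^2$. Thus
\[
d_k\ge c\max\bigl\{\psi_p[k],\,k^2\psi_p[k]^2\bigr\}\ge c'k^{-1-\sigma}\log^{-4}k
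\]
for large $k$, with $c,c'>0$. This contradicts Lemma~\ref{lem-taub}.

Let $b=h^{\mathrm N}$. Its resolvent kernel is $(\zeta^{|n-m|}+\zeta^{n+m-1})/(\zeta^{-1}-\zeta)$. So $(\zeta^{-1}-\zeta)\mu=\sum_kd_k\zeta^k$ with $d_k\ge0$, and this function has a Taylor expansion of order $t+1$. The pairs with $n+m-1=k$ give
\[
d_k\ge c\max\bigl\{\psi_p[k],\,k\psi_p[k]^2\bigr\}\ge c'k^{-1-(\sigma+1)}\log^{-4}k
\]
for large $k$. This again contradicts Lemma~\ref{lem-taub}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-sharp}, parts 1 and 2]
\textit{1.}\quad
For the first two types take $b=h^{\mathrm D}$ and $\phi=\psi_\beta$. Any bounded solution is a multiple of $\delta_e+r_0\phi$, and this function is a solution exactly when $a=\langle\phi,r_0\phi\rangle$. Its limit along $L_1$ is $\langle\mathbf n^{(1)},\phi\rangle>0$. So the threshold is of the first kind for this value of $a$, and regular for all others.

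In the regular case $R(\kappa)[e,e]$ has a non-zero limit. In the other case $\kappa R(\kappa)[e,e]\to\cP[e,e]\ne0$. An expansion of $R(\kappa)[e,e]$ of order greater than $\beta$, or $\beta-2$, respectively, would thus give an expansion of \eqref{Ree} of order greater than $\beta$. Lemma~\ref{lem-noexp} with $p=\beta$ excludes this.

For the second and third kinds use \eqref{choice} with $\psi=\psi_{\beta-2}$. Then $(b\psi)[n]=O(n^{-1-\beta}\log^{-2}(n+1))$, so that $b\psi\in\cL^\beta$. By \eqref{Ree2}, an expansion of $R(\kappa)[e,e]$ of order $t>-2$ gives one of $\mu$ of order $t$. Lemma~\ref{lem-noexp} with $p=\beta-2$ then yields $t\le\min\{\beta-2,2\beta-5\}$ for $h^{\mathrm D}$, and $t\le\min\{\beta-3,2\beta-5\}$ for $h^{\mathrm N}$.

\smallskip\noindent\textit{2.}\quad
Take $\phi=0$. The choices $(a,b)=(1,h^{\mathrm D})$, $(1,h^{\mathrm N})$, $(0,h^{\mathrm D})$ and $(0,h^{\mathrm N})$ realize the four types. Apply Lemma~\ref{lem-noexp} with $p=s$ to $\langle\psi_s,R(\kappa)\psi_s\rangle$.
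\end{proof}

\begin{remark*}
The orders in Corollary~\ref{cor-local} are optimal for multiplicative potentials as well. Let $G=\{e\}\cup L_1$ and $H=-\Delta_G+V$, with $V=-\varepsilon\psi_\beta$ on the ray and $\varepsilon>0$ small. Then
\[
R(\kappa)[e,e]^{-1}=1+V[e]+\kappa^2-r_W(\kappa)[1,1].
\]
The Neumann series shows that $r_W(\kappa)[1,1]=\sum_kd_k\zeta^k$ with $d_k\ge0$ and $d_{2k}\ge\varepsilon\psi_\beta[k]$. By Lemma~\ref{lem-taub} it has no expansion of order greater than $\beta$. The value $V[e]$ decides between a regular threshold and one of the first kind, and we conclude as above.
\end{remark*}

\subsection{Eigenvalues accumulating at the threshold}

Accumulation of embedded eigenvalues in Friedrichs models with rough coupling goes back to Pavlov and Petras \cite{PP}. We give a construction adapted to the threshold.

\begin{proof}[Proof of Theorem~\ref{thm-sharp}, part 3]
The transform with kernel $\sqrt{2/\pi}\sin nk$ for $h^{\mathrm D}$, or $\sqrt{2/\pi}\cos(n-\frac12)k$ for $h^{\mathrm N}$, is unitary from $\ell^2(L_1)$ to $L^2(0,\pi)$. It turns $b$ into multiplication by $\lambda(k)=4\sin^2(k/2)$.

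Since $\beta<3/2$, there is $\tau>0$ with $(1+\tau)(\beta+\frac12)<2$. Put $k_j=4^{-j}$ and $w_j=k_j^{1+\tau}$ for $j\ge j_0$, where $j_0$ is so large that $w_j\le k_j/8$. Fix a real $\eta\in C_c^\infty((-1,1))$ with $\|\eta\|_{L^2}=1$, and define $\psi=\sum_j\psi^{(j)}$ by the transforms
\[
\widehat{\psi^{(j)}}(k)=k_j^{\tau/4}w_j^{-1/2}\,\eta\Bigl(\frac{k-k_j}{w_j}\Bigr).
\]
These have disjoint supports and squared norms $k_j^{\tau/2}$, so $\psi\in\ell^2$. Integration by parts gives $|(b\psi^{(j)})[n]|\le C_qk_j^2w_j^{1/2}(1+nw_j)^{-q}$ for every $q$. Hence
\[
\|b\psi^{(j)}\|_{1,\beta}\le Ck_j^2w_j^{-\beta-1/2}=Ck_j^{2-(1+\tau)(\beta+1/2)},
\]
which is summable in $j$. So $b\psi\in\cL^\beta$, and we may use \eqref{choice}.

For $k>0$ outside the support of $\widehat\psi$, let $u=\delta_e+(b-\lambda(k))^{-1}\phi\in\ell^2$. A direct calculation gives
\[
(H-\lambda(k))u=-\lambda(k)F(k)\delta_e,\qquad F(k)=1+\int_0^\pi\frac{\lambda(k')}{\lambda(k')-\lambda(k)}\,\widehat\psi(k')^2\,dk' .
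\]
At $k=k_j\pm2w_j$ the contribution of $\psi^{(j)}$ to the integral has the sign $\mp$. Its modulus is at least $ck_j^{\tau/2}k_j/w_j=ck_j^{-\tau/2}$, which tends to infinity. On the supports of the other terms the quotient in the integrand is bounded uniformly in $j$, so their total contribution is bounded.

For large $j$ the continuous function $F$ therefore changes sign on the interval $[k_{j+1}+2w_{j+1},\,k_j-2w_j]$. Its zeros give eigenvalues $\lambda_j\downarrow0$, with eigenfunctions that do not vanish at $e$. Hence $R(\kappa)[e,e]$ is unbounded near each of the points $\kappa=i\sqrt{\lambda_j}$.
\end{proof}

\section{The leading singularity on the real axis}\label{app-real}

We prove Theorem~\ref{thm-real} by a Birman--Schwinger argument in the energy space.

\begin{proof}[Proof of Theorem~\ref{thm-real}]
\textit{Step 1.}\quad
Let $\mathcal D$ be the Hilbert space of functions on $G$ with finite norm
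\[
\|u\|^2=\sum_{x\in K}|u[x]|^2+\sum_{\alpha=1}^N\sum_{n\ge0}|u[n+1]-u[n]|^2,
\]
where $u[0]=0$ on each ray. Denote its inner product by $(\cdot,\cdot)$. We have $\|u\|_{\infty,1/2}\le\|u\|$, and $(u,w)=\langle H_0u,w\rangle$ for finitely supported $u$. Since $H_0$ has no kernel in $(\cL^{1/2})^*$, the finitely supported functions are dense in $\mathcal D$. So $H_0^{1/2}$ extends to a unitary map $\mathcal D\to\ell^2$.

For $f\in\cL^{1/2}$ there is a unique $F\in\mathcal D$ with $(F,w)=\langle f,w\rangle$ for all $w\in\mathcal D$. It is the only solution of $H_0F=f$ in $(\cL^{1/2})^*$. In particular $\cE\subset\mathcal D$. By Lemma~\ref{lem-V}, the identity $(u,Tw)=\langle u,Vw\rangle$ defines a compact self-adjoint operator $T$ on $\mathcal D$. Proposition~\ref{prop-eig} shows that $\Ker(1+T)=\cE$.

For $\kappa>0$ let $Y=\kappa^2(H_0+\kappa^2)^{-1}$ and $Z=(1-Y)^{1/2}$. On $\mathcal D$ the operator $Y$ is self-adjoint and injective, $0\le Y\le1$, and $Y\to0$ strongly as $\kappa\downarrow0$. Hence $\Gamma_\kappa(\Psi)=(\Psi,Y\Psi)$ is positive definite on $\cE$ and tends to $0$.

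If $u\in\ell^2$ solves $(H+\kappa^2)u=f$, then $u=Z^2(F-Tu)$. Thus $y=Z(F-Tu)$ satisfies $u=Zy$ and $(1+ZTZ)y=ZF$. Suppose that $1+ZTZ$ is invertible. Taking $f=0$ we see that $H+\kappa^2$ is injective, and hence invertible since $V$ is compact. Moreover,
\begin{equation}\label{BS}
\langle f,R(\kappa)f\rangle=\bigl(ZF,(1+ZTZ)^{-1}ZF\bigr).
\end{equation}

\smallskip\noindent\textit{Step 2.}\quad
Since $T$ is compact, $\delta:=\|TY^{1/2}\|\to0$ and $ZTZ\to T$ in norm. For $\Psi\in\cE$ we have $T\Psi=-\Psi$, and so $(1+ZTZ)Z\Psi=-ZTY\Psi$. It follows that
\[
\|(1+ZTZ)Z\Psi\|\le\delta\,\Gamma_\kappa(\Psi)^{1/2},
\]
and that
\[
\bigl(Z\Psi,(1+ZTZ)Z\Psi\bigr)=\Gamma_\kappa(\Psi)+(Y\Psi,TY\Psi),\qquad|(Y\Psi,TY\Psi)|\le\delta\,\Gamma_\kappa(\Psi).
\]

Let $\cE^\perp$ be the orthogonal complement of $\cE$ in $\mathcal D$. For small $\kappa$ the map $(\Psi,w)\mapsto Z\Psi+w$ is an isomorphism of $\cE\oplus\cE^\perp$ onto $\mathcal D$, since it tends to the identity in norm. We give $\cE\oplus\cE^\perp$ the norm $(\Gamma_\kappa(\Psi)+\|w\|^2)^{1/2}$. By the estimates above, the form of $1+ZTZ$ is represented in this space by
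\[
1\oplus(1+T)|_{\cE^\perp}+o(1).
\]
This operator is invertible for small $\kappa$, with inverse $1\oplus((1+T)|_{\cE^\perp})^{-1}+o(1)$.

Next we compute the functional $(ZF,\cdot)$ in these coordinates:
\[
(ZF,Z\Psi+w)=\langle f,\Psi\rangle-(F,Y\Psi)+(ZF,w).
\]
The last two terms are bounded by $\|F\|\Gamma_\kappa(\Psi)^{1/2}$ and $\|F\|\|w\|$. Let $p_\kappa$ denote the maximum in the theorem, with $p_\kappa=0$ if $\cE=\{0\}$. The two components of the functional then have norms $p_\kappa^{1/2}+O(1)$ and $O(1)$. By \eqref{BS},
\[
\langle f,R(\kappa)f\rangle=(1+o(1))\,p_\kappa+O\bigl(1+p_\kappa^{1/2}\bigr).
\]
If $f$ is orthogonal to $\cE$, then $p_\kappa=0$. Otherwise $p_\kappa\to\infty$. This proves the theorem.
\end{proof}

\end{document}
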